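# The quantum automorphism groups of planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the quantum automorphism group of every finite planar graph. For 3-connected graphs we give a complete list. For all other planar graphs we give a recursive formula in terms of free wreath products. It follows that a planar graph has quantum symmetry if and only if it has two nontrivial automorphisms with disjoint supports, and that this is decidable in polynomial time.

## 1. Introduction

The automorphism groups of planar graphs were described by Babai [1], and inductively by Klavík, Nedela and Zeman [14]. We treat the corresponding problem for the quantum automorphism group $\mathrm{Qut}(G)$ of Banica [2].

A graph has *quantum symmetry* if $\mathrm{Qut}(G)\ne\mathrm{Aut}(G)$. A *disjoint pair* is a pair of nontrivial automorphisms with disjoint supports. Schmidt [20] showed that a disjoint pair forces quantum symmetry. For general graphs the converse fails [7], and having quantum symmetry is undecidable [8].

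**Previous results.**

- Quantum automorphism groups of trees were determined by Meunier [18] and, independently, in [6].
- Van Dobben de Bruyn, Freslon, Kar, Roberson and Zeman [5] determined them for outerplanar graphs. They reduced the planar case to the 2-connected case, which they left open.
- For 3-connected planar graphs, particular examples are known. These include the small vertex-transitive graphs [3, 19] and the dodecahedron and icosahedron [21].
- The isomorphism problem is settled. Quantum isomorphic planar graphs are isomorphic [18], and the 2-dimensional Weisfeiler–Leman algorithm identifies every planar graph [10]. These results do not compute $\mathrm{Qut}(G)$.

**New results.** We write $*$ for the free product of compact quantum groups, $\wr$ for the free wreath product, $D_m$ for the dihedral group of order $2m$, and $H_n^+=\mathbb Z_2\wr S_n^+$.

**Theorem A.** *Let $G$ be a 3-connected planar graph. If $G$ has no disjoint pair, then $\mathrm{Qut}(G)=\mathrm{Aut}(G)$. Otherwise $G$ belongs to exactly one row of the following table, and every row occurs.*

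| $G$ | $\mathrm{Qut}(G)$ |
|---|---|
| octahedron | $H_3^+$ |
| bipyramid over an $m$-gon, $m\neq4$ | $D_m*\mathbb Z_2$ |
| tetrahedron or triakis tetrahedron | $S_4^+$ |
| cube | $S_4^+\times\mathbb Z_2$ |
| other, with $\mathrm{Aut}(G)\cong\mathbb Z_2^2$ | $\mathbb Z_2*\mathbb Z_2$ |
| other, with $\mathrm{Aut}(G)\cong\mathbb Z_2^3$ | $(\mathbb Z_2*\mathbb Z_2)\times\mathbb Z_2$ |
| other, with $\mathrm{Aut}(G)\cong D_4$ | $H_2^+$ |
| other, with $\mathrm{Aut}(G)\cong D_4\times\mathbb Z_2$ | $H_2^+\times\mathbb Z_2$ |

**Theorem B.** *For every planar graph $G$, the recursion of Theorem 8 expresses $\mathrm{Qut}(G)$ as an iterated ordinary or signed free wreath product. The factors are finite subgroups of $O(3)$, the quantum groups $S_n^+$ and $S_n^+\times\mathbb Z_2$, and the quantum groups listed in Theorem 7.*

**Theorem C.** *A planar graph has quantum symmetry if and only if it has a disjoint pair. This can be decided in polynomial time.*

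In the language of [18], planar graphs satisfy the Schmidt alternative.

**Method.** We build on two ideas from [18]. Lovász's counting argument can be run inside the class of planar graphs (Lemma 1). A magic unitary splits into blocks along a canonical decomposition of the graph (Lemma 2).

For 3-connected graphs, the first idea shows that a Colin de Verdière matrix commutes with the magic unitary. Hence $\mathrm{Qut}(G)$ acts linearly on the vertices of a convex polytope in $\mathbb R^3$. We classify these actions by the quadratic cones containing the vertices.

The same matrix was used by Winter [23] for classical symmetries, and in [10] for the nine edge-transitive polyhedra. The case where no cone contains the vertices is Goswami's quadratic independence argument [11].

## 2. Preliminaries

A *coloured graph* is a finite simple graph with colours $c(x,x)$ on vertices and $c(x,y)$ on arcs (ordered adjacent pairs). We put $c(x,y)=0$ for all other pairs. Vertex colours, arc colours and $0$ are distinct. We may assume that $c(x,y)$ determines $c(y,x)$.

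A *magic unitary* is a square matrix of projections in a unital C\*-algebra whose rows and columns sum to $1$. Entries in a common row or column are orthogonal. It is a magic unitary *for $G$* if it is indexed by $V=V(G)$ and
$$u_{xa}u_{yb}=0\quad\text{whenever }c(x,y)\neq c(a,b).\tag{1}$$
Let $A(G)$ be the universal C\*-algebra generated by such a $u$. With $\Delta(u_{xy})=\sum_z u_{xz}\otimes u_{zy}$, it defines $Q=\mathrm{Qut}(G)$. Its characters form $\Gamma=\mathrm{Aut}(G)$. We call $Q$ *classical* if $A(G)$ is commutative, that is, if $Q=\Gamma$. Recall that $S_n^+=S_n$ for $n\le3$.

A scalar matrix $M$ is *invariant* if it commutes with $u$. Since
$$(uMu^*-M)_{xy}=\sum_{a,b}(M_{ab}-M_{xy})u_{xa}u_{yb},$$
this holds exactly when $u_{xa}u_{yb}=0$ whenever $M_{xy}\ne M_{ab}$. So invariant matrices are closed under sums, products, transposes and entrywise functions. A set of vertices or a binary relation is invariant if its indicator matrix is. Invariance under classical automorphisms is always called *$\Gamma$-invariance*.

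**Lemma 1.** *In a coloured planar graph, every $\Gamma$-orbit of vertices or of arcs is invariant.*

*Proof.* Let $F$ be a coloured graph with roots $r,s$ that are equal or adjacent. Let $\hom_F(x,y)$ count the maps $F\to G$ with $r\mapsto x$ and $s\mapsto y$ that preserve the colours of vertices and arcs. Let $\mathrm{inj}_F(x,y)$ count the injective ones.

If $F$ is planar, then $\hom_F$ is invariant. This is the elementary direction of Mančinska and Roberson [16], and we recall the argument. The matrices $\sum_x e_x^{\otimes k}(e_x^{\otimes l})^T$ intertwine tensor powers of $u$, and the indicator matrices of the colours commute with $u$. Since $r$ and $s$ share a face, $F$ can be drawn in a horizontal strip with a wire from $r$ to the top and a wire from $s$ to the bottom. Slicing the drawing horizontally writes $\hom_F$ as a product of tensor products of these intertwiners.

Now $\hom_F=\sum_\pi\mathrm{inj}_{F/\pi}$, summed over the partitions $\pi$ of $V(F)$ whose quotient is a well-defined coloured graph. The roots of each quotient are equal or adjacent. Nonplanar quotients contribute $0$, because $G$ is planar. By induction on $|V(F)|$, the matrix $\mathrm{inj}_F$ is invariant for every planar $F$. For $F=G$ it is a positive multiple of the indicator of the orbit of $(r,s)$. ∎

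We may therefore recolour the vertices and arcs of a planar graph by their $\Gamma$-orbits without changing $Q$. We call this colouring *saturated*.

The next lemma is the block decomposition of [18] and Bichon [4].

**Lemma 2.** *Let a magic unitary $u$ commute with an equivalence relation with classes $B_i$.*

(a) *The element $p_{ij}=\sum_{b\in B_j}u_{xb}=\sum_{y\in B_i}u_{ya}$ does not depend on $x\in B_i$ or $a\in B_j$, and $p$ is a magic unitary.*

(b) *Suppose each $B_i$ is a copy of a set $B$, via $x\mapsto x_i$. The formulas*
$$u_{x_iy_j}=p_{ij}w^i_{xy},\qquad w^i_{xy}=\sum_j u_{x_iy_j}$$
*give a bijection between such $u$ and families $(p,(w^i))$ of magic unitaries in which the entries of $w^i$ commute with row $i$ of $p$. Moreover, $u$ is a magic unitary for the disjoint union of copies of a coloured graph $H$ on $B$ if and only if each $w^i$ is one for $H$.*

*Proof.* (a) Let $E$ be the matrix of the relation. The two sums are $(uE)_{xa}$ and $(Eu)_{xa}$. The first is independent of $a\in B_j$ and the second of $x\in B_i$.

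(b) Both $p_{ij}$ and $w^i_{xy}$ are sums of entries of row $x_i$. So they commute, and their product is $u_{x_iy_j}$. The row and column sums are immediate in both directions. Finally,
$$u_{x_iy_j}u_{x'_ky'_l}=w^i_{xy}\,p_{ij}p_{kl}\,w^k_{x'y'}.\tag{2}$$
This vanishes if exactly one of $i=k$ and $j=l$ holds. If neither holds, (1) imposes nothing. If both hold, it vanishes for all $j$ exactly when $w^i_{xy}w^i_{x'y'}=0$. ∎

**Lemma 3.** *Let $u$ be a magic unitary on $V$, and $p$ a magic unitary on a set of 2-subsets of $V$. Suppose $p_{ST}u_{xa}=0$ whenever exactly one of $x\in S$ and $a\in T$ holds. Then for $S=\{x,y\}$ and $T=\{a,b\}$, the entries $u_{xa}$ and $u_{yb}$ commute, and*
$$p_{ST}=u_{xa}u_{yb}+u_{xb}u_{ya}.$$

*Proof.* Row $x$ and column $b$ give $p_{ST}=p_{ST}(u_{xa}+u_{xb})=p_{ST}(u_{xb}+u_{yb})$. Hence $p_{ST}u_{xa}=p_{ST}u_{yb}$.

Any $T'\neq T$ misses $a$ or $b$, so $p_{ST'}$ annihilates $u_{xa}$ or $u_{yb}$. Thus $u_{xa}u_{yb}=u_{xa}p_{ST}u_{yb}=u_{xa}p_{ST}u_{xa}$. This is self-adjoint, so the two entries commute.

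Their product is then annihilated by every $p_{ST'}$ with $T'\ne T$. So $u_{xa}u_{yb}=p_{ST}u_{xa}u_{yb}=p_{ST}u_{xa}$. Add the same identity with $a$ and $b$ exchanged. ∎

**Ears.** Our induction needs a slightly more general class of graphs. An *eared graph* is a coloured graph obtained from a planar graph, its *core*, as follows. Choose some edges $xy$, and for each add one new vertex, an *ear*, adjacent to $x$ and $y$ only. No ear has the colour of a core vertex. Eared graphs are planar, and every planar graph is an eared graph with no ears. Lemma 3 applies with $p$ the block of $u$ indexed by the ears.

**Wreath products.** Let $\mathbb Q$ and $\mathbb K$ be quantum permutation groups with fundamental matrices $u$ and $w$. An *action* of $\mathbb Q$ on a finite set $I$ is a magic unitary $q$ over $C(\mathbb Q)$ with $\Delta(q_{ij})=\sum_kq_{ik}\otimes q_{kj}$.

The free wreath product $\mathbb K\wr_I\mathbb Q$ [4, 5] is defined as follows. Its algebra is generated by $C(\mathbb Q)$ and copies $w^i$ of $w$ for $i\in I$, subject to $[w^i_{xy},q_{ij}]=0$. Its fundamental matrix is $u\oplus(q_{ij}w^i_{xy})$. For $|I|=1$ it is the free product.

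Suppose also that $\mathbb K$ has an orbit $\{s,t\}$, and that $q=q^++q^-$, where $\begin{pmatrix}q^+&q^-\\ q^-&q^+\end{pmatrix}$ is an action on $I\times\{\pm\}$. The *signed* product $\mathbb K\wr^\pm_I\mathbb Q$ is obtained by further imposing
$$w^i_{ss}=\sum_jq^+_{ij}\qquad(i\in I).$$
This says that the actions on $I\times\{s,t\}$ and $I\times\{\pm\}$ coincide, so it defines a quantum subgroup of $\mathbb K\wr_I\mathbb Q$.

We let $S_n^+\times\mathbb Z_2$ act on $\{1,\dots,n\}\times\{\pm\}$ in the product way. Then $\mathbb K\wr^\pm(S_n^+\times\mathbb Z_2)$ is a free wreath product with amalgamation, as in [9].

## 3. Small configurations

Put $\mathcal F=\{\mathbb Z_2*\mathbb Z_2,\ H_2^+,\ S_4^+\}$.

**Lemma 4.** *For a coloured graph on four vertices, either $Q$ is classical, or, up to relabelling, $\Gamma$ is $\langle(12),(34)\rangle$, $D_4$ or $S_4$ and $Q$ is the corresponding member of $\mathcal F$.*

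*Proof.* Regard the graph as a coloured $K_4$ and saturate it. If $\Gamma$ has a fixed point, then $Q\subseteq S_3^+=S_3$.

If $\Gamma$ acts freely, then for given $x,a,y$ at most one $b$ has $u_{xa}u_{yb}\ne0$. So $u_{xa}u_{yb}\in\{0,u_{xa}\}$, and all entries commute.

Otherwise $\Gamma$ has no fixed point and contains a 3-cycle or a transposition. In the first case it is 2-transitive, so the colouring is trivial and $\Gamma=S_4$. In the second it is one of the three listed groups. Their saturated colourings describe two differently coloured pairs, $2K_2$, and $K_4$. These have the stated quantum groups. ∎

**Lemma 5.** *Let $\{\pm1\}$ act on a finite set $T$. Let $G$ be a coloured graph with $V\subseteq\{0,\dots,4\}\times T$. Assume that each of $1,\dots,4$ occurs as a first coordinate, and that some vertex $(i,\tau)$ has $\tau\neq-\tau$. Suppose $A(G)$ contains a central self-adjoint unitary $z$ and a magic unitary $(p_{ij})_{0\le i,j\le4}$ with $p_{00}=1$, such that*
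$$u_{(i,\tau),(j,\sigma)}=p_{ij}\sum_{\varepsilon=\pm1,\ \varepsilon\tau=\sigma}\frac{1+\varepsilon z}2.\tag{3}$$
*Then either $Q$ is classical, or $G$ has a disjoint pair and $Q\cong\mathbb F$ or $\mathbb F\times\mathbb Z_2$ with $\mathbb F\in\mathcal F$. The case $\mathbb F=S_4^+$ occurs only if all permutations of the indices $1,\dots,4$ are automorphisms.*

*Proof.* The right side of (3) is the formula for an action of $S_4^+\times\mathbb Z_2$ on $\{0,\dots,4\}\times T$. By the assumptions on $V$, its rows indexed by $V$ determine $p$ and $z$. So $Q$ is a quantum subgroup of $S_4^+\times\mathbb Z_2$.

Extend $c$ by a new value on pairs that are not in $V\times V$. For $\varepsilon=\pm1$, let $Y_\varepsilon$ be the complete graph on $\{1,\dots,4\}$ with the following colouring. The colour of $(i,k)$ records whether $i=k$, together with the array of functions
$$(\tau,\sigma)\mapsto c\big((\alpha,\varepsilon\tau),(\beta,\varepsilon\sigma)\big),$$
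where $\alpha$ and $\beta$ each run through the list $(i,k,0)$.

With $z=\varepsilon$, formula (3) gives a magic unitary for $G$ exactly when $p_{ij}p_{kl}=0$ whenever the colour of $(i,k)$ in $Y_1$ differs from that of $(j,l)$ in $Y_\varepsilon$. Thus the summand $z=1$ of $A(G)$ is $A(Y_1)$. If the summand $z=-1$ is zero, Lemma 4 finishes the proof. Note that disjoint transpositions of indices give a disjoint pair on $V$.

Otherwise, in that summand, $\begin{pmatrix}0&p\\ p^T&0\end{pmatrix}$ (with the index $0$ omitted) is a magic unitary for the planar graph $Y_1\sqcup Y_{-1}$. Lemma 1 gives an isomorphism $\rho:Y_1\to Y_{-1}$. Hence $(\rho,-1)\in\Gamma$, and translation by this element carries the first summand onto the second.

If $\mathrm{Qut}(Y_1)$ is classical, so is $Q$. If not, $\Gamma_0=\mathrm{Aut}(Y_1)$ is one of the three groups in Lemma 4, and $G$ has a disjoint pair. The permutation $\rho$ normalises $\Gamma_0=\Gamma\cap S_4$. If $\rho\in\Gamma_0$, then $Q=\mathrm{Qut}(Y_1)\times\mathbb Z_2$.

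As $D_4$ and $S_4$ are self-normalising in $S_4$, the only other possibility is that $\Gamma_0=\langle(12),(34)\rangle$ and $\rho$ exchanges $\{1,2\}$ with $\{3,4\}$. Then $p$ is an arbitrary block-diagonal magic unitary when $z=1$, and an arbitrary block-antidiagonal one when $z=-1$. So $Q\cong H_2^+$. ∎

**Lemma 6.** *Let $G$ be planar and saturated, let $\{s,t\}$ be a $\Gamma$-invariant pair of vertices, and put $Y=V\setminus\{s,t\}$. One of the following holds.*

(a) *$Q=\mathrm{Qut}(G[Y])*\mathbb Z_2$, where the second factor exchanges $s$ and $t$.*

(b) *Restricting $u$ to $Y$ identifies $Q$ with $\mathrm{Qut}(Y')$ for some coloured graph $Y'$ on $Y$. Every disjoint pair of $Y'$ extends to one of $G$.*

*Proof.* If $\Gamma$ fixes $s$ and $t$, then $c(x,s)$ and $c(x,t)$ depend only on the colour of $x$. So (b) holds with $Y'=G[Y]$.

Otherwise put $e=u_{ss}$. The unordered pair $\{c(x,s),c(x,t)\}$ depends only on the colour of $x\in Y$. Order the colours, and let $D_+$ and $D_-$ be the sets of $x\in Y$ with $c(x,s)>c(x,t)$ and $c(x,s)<c(x,t)$ respectively. Beyond the relations of $G[Y]$, condition (1) says only the following for $x,y\in D_+\cup D_-$: we have $u_{xy}\le e$ if they lie in the same set, and $u_{xy}\le1-e$ if not.

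If both sets are empty, we get (a). Otherwise both are nonempty, since $\Gamma$ exchanges them. By Lemma 2(a), the extra relations then say that the equivalence relation with classes $D_\pm$ is invariant, and that $e$ is the diagonal entry of the resulting $2\times2$ magic unitary. Add this equivalence relation to the colouring of $G[Y]$ to obtain $Y'$.

An automorphism exchanging $s$ and $t$ moves every vertex of $D_+\cup D_-$. So at most one member of a disjoint pair of $Y'$ exchanges $s$ and $t$. ∎

## 4. Three-connected graphs

**Theorem 7.** *Let $G$ be an eared graph whose core is 3-connected or a cycle. Either $Q=\Gamma$, a finite subgroup of $O(3)$, or $G$ has a disjoint pair and $Q$ is one of the following:*

1. *$\mathbb F$ or $\mathbb F\times\mathbb Z_2$, with $\mathbb F\in\mathcal F$;*
2. *$\mathbb L*\mathbb Z_2$, where $\mathbb L$ is a nontrivial finite cyclic or dihedral group, $\mathbb Z_2*\mathbb Z_2$, or $H_2^+$;*
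3. *$\mathbb Z_2\wr\mathbb Z_3$ or $H_3^+$.*

The proof also determines which case occurs and how $Q$ acts on $V$.

If the core is a cycle, add a vertex of a new colour adjacent to all core vertices. This leaves $Q$ unchanged. So assume that the core is 3-connected, and saturate $G$.

### 4.1 A faithful three-dimensional representation

We use two published theorems.

- **Mani [17].** Every 3-connected planar graph is the graph of a convex polytope in $\mathbb R^3$ such that every graph automorphism is induced by an isometry.
- **Lovász [15], Izmestiev [13].** Let a convex polytope in $\mathbb R^3$ contain $0$ in its interior. Let $M$ be the Hessian at $h=(1,\dots,1)$ of
$$h\mapsto\mathrm{vol}\{y:\langle x,y\rangle\le h_x\text{ for all vertices }x\}.$$
Then $M_{xy}=0$ for distinct nonadjacent vertices, and $\ker M$ consists exactly of the restrictions of linear functions to the vertices.

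Realise the core by Mani's theorem, with the centroid of the vertices at $0$. Place each ear at the midpoint of its edge. This identifies $V$ with a set $X\subset\mathbb R^3$ on the boundary of the polytope. In particular, each ray from $0$ contains at most one point of $X$.

Extend $M$ to an operator $M'$ on functions $f:X\to\mathbb R$. At core vertices it acts as $M$ does. At an ear $m$ on $xy$, put $(M'f)(m)=f(m)-\frac12(f(x)+f(y))$. Then $\ker M'$ is the space of linear functions on $X$.

The matrix $M'$ is $\Gamma$-invariant and supported on vertices and arcs, so it is invariant by Lemma 1. The orthogonal projection onto its kernel is a polynomial in $M'^TM'$, so it is invariant too.

Treat points as row vectors, and let $\Phi$ be the matrix whose rows are the points of $X$. After a linear change of coordinates,
$$\Phi^T\Phi=\sum_{x\in X}x^Tx=I_3.\tag{4}$$
The projection is now the Gram matrix $\Phi\Phi^T$. Hence $v=\Phi^Tu\Phi$ is a unitary $3\times3$ matrix with self-adjoint entries, and $u\Phi=\Phi v$. That is,
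$$xv=\sum_{y\in X}u_{xy}\,y\qquad(x\in X).\tag{5}$$
So the three coordinates of $xv$ commute, and the $u_{xy}$ are their joint spectral projections. In particular, the entries of $v$ generate $A(G)$, and $\Gamma\subset O(3)$.

Put
$$W=\mathrm{span}\{x\otimes x:x\in X\}\subseteq\mathrm{Sym}^2\mathbb R^3,$$
and let $\Psi$ be the matrix with rows $x\otimes x$. Equation (5) gives $\Psi v^{\otimes2}=u\Psi$. Since $u$ and $v^{\otimes2}$ are unitary, $\Psi^T\Psi$ commutes with $v^{\otimes 2}$. Therefore *the orthogonal projection $P_W$ commutes with $v^{\otimes2}$.*

We use two standard observations.

- The flip $\Sigma$ of $\mathbb R^3\otimes\mathbb R^3$ commutes with $v^{\otimes2}$ exactly when the entries of $v$ commute.
- The vector $\xi=\sum_ke_k\otimes e_k$ is fixed by $v^{\otimes2}$. So if $R$ commutes with $v^{\otimes2}$, its partial trace $(\mathrm{id}\otimes\mathrm{Tr})(R)$ commutes with $v$.

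### 4.2 The cases

All lines and planes below pass through $0$.

**Case 1: $G$ is a coloured octahedron without ears.** The group $\Gamma$ permutes the three axes, that is, the pairs of opposite vertices. If it preserves an axis, apply Lemma 6 to that axis and Lemma 4 to the other four vertices. In alternative (a) the first factor is a quantum subgroup of $\mathrm{Qut}(C_4)=H_2^+$. If this factor is nontrivial, any nontrivial automorphism in it forms a disjoint pair with $(s\,t)$. Thus the theorem holds here.

Suppose $\Gamma$ is transitive on the axes. The kernel $N\subseteq\mathbb Z_2^3$ of this action is stable under cyclic shifts. So either $N$ contains all even sign changes, or $N\subseteq\{\pm1\}$.

In the first case, the colours of vertices and arcs depend only on the axes involved. They define a coloured triangle with automorphism group $\mathbb Z_3$ or $S_3$. Apply Lemma 2 to the axes. By (2), the only relations are that $p$ is a magic unitary for this triangle. So $Q=\mathbb Z_2\wr\mathbb Z_3$ or $H_3^+$. The transpositions of two different axes form a disjoint pair.

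In the second case, the preimage of $A_3$ in $\Gamma$ is cyclic of order 3 or 6. Its subgroup of order 3 is therefore normal in $\Gamma$. The two orbits of that subgroup are opposite triangles, and the other six edges form a $\Gamma$-invariant hexagon. By Lemma 1, $Q\subseteq\mathrm{Qut}(C_6)$, which equals $D_6$ [2].

**Case 2: $X$ lies in the union of a plane $\Pi$ and a line $\ell$, and Case 1 does not apply.** Applying (4) to a normal vector of $\Pi$ shows that $\ell\perp\Pi$. Since $0$ is interior, $X\cap\ell$ consists of two core vertices $s,t$, and the core is a bipyramid.

The set $Y=X\cap\Pi$ meets at least three lines, since otherwise we are in Case 1. Hence $W=\mathrm{Sym}^2\Pi\oplus(\ell\otimes\ell)$.

The partial trace of $P_W$ is $\frac32P_\Pi+P_\ell$. So $v=v'\oplus z$ along $\Pi\oplus\ell$. On $\Pi\otimes\Pi$ we have $P_W=\frac12(1+\Sigma)$, so the entries of $v'$ commute. By (5), the set $Y$ is invariant and the entries of $u|_Y$ commute.

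By Lemma 6, either $Q$ is classical or $Q=\mathrm{Aut}(G[Y])*\mathbb Z_2$. In the latter case the first factor is a finite subgroup of $O(\Pi)$, hence cyclic or dihedral. If it is nontrivial, $G$ has a disjoint pair.

**The remaining cases.** We may now assume that $X$ does not lie in the union of a plane and a line. Then $X$ contains four points, any three of which are linearly independent. To see this, choose a basis $a,b,c$ in $X$. If some point has three nonzero coordinates, we are done. If not, after relabelling there are points $d\in\langle a,b\rangle$ and $e\in\langle a,c\rangle$ off the coordinate axes, and $b,c,d,e$ will do.

The tensor squares of four such points are independent, so $\dim W\in\{4,5,6\}$.

**Case 3: $\dim W=6$.** Then $P_W=\frac12(1+\Sigma)$, so $Q$ is classical.

**Case 4: $\dim W=5$.** There is a symmetric matrix $C$ with $\mathrm{Tr}\,C^2=1$ and $xCx^T=0$ for all $x\in X$. Regard $C$ also as a unit tensor, with rank-one projection $P_C$. Then
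$$P_W=\tfrac12(1+\Sigma)-P_C.$$
Its partial trace is $2I-C^2$, so $C^2$ commutes with $v$. Summing $xCx^T=0$ over $X$ and using (4) gives $\mathrm{Tr}\,C=0$.

Suppose $C$ is invertible. Up to a common sign its eigenvalues are $a,b,-a-b$ with $a,b>0$. Distinct eigenvalues have distinct squares, so $C$ is a polynomial in $C^2$ and commutes with $v$. The tensor $C=(C\otimes1)\xi$ is then fixed by $v^{\otimes2}$. Thus $P_C$ commutes with $v^{\otimes2}$, and so does $\Sigma$. Hence $Q$ is classical.

Suppose $C$ is singular. Its eigenvalues are $a,-a,0$, so in suitable orthonormal coordinates the cone is $x_1x_2=0$. As $C^2$ commutes with $v$, we have $v=v'\oplus z$, where $z=v_{33}$ is a self-adjoint unitary.

The space $W$ consists of the symmetric tensors whose $(1,2)$ entry is zero, and $v^{\otimes2}$ preserves it. Applying $v^{\otimes2}$ to $e_k\otimes e_3+e_3\otimes e_k$ and to $e_k\otimes e_k$ gives
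$$v_{kl}z=zv_{kl},\qquad v_{k1}v_{k2}=0\qquad(k,l\in\{1,2\}).$$
So $z$ is central. Also $v_{kl}^3=v_{kl}$, since $v_{k1}^2+v_{k2}^2=1$. Consequently
$$p_{\alpha e_k,\,\beta e_l}=\tfrac12(v_{kl}^2+\alpha\beta v_{kl})\qquad(\alpha,\beta=\pm1)$$
is a magic unitary on $\{f_1,\dots,f_4\}=\{\pm e_1,\pm e_2\}$, and $f_iv=\sum_jp_{ij}f_j$.

Label a point $rf_i+he_3$ with $r>0$ by $(i,(r,h))$, and a point $he_3$ by $(0,(0,h))$. Let $-1$ act by $(r,h)\mapsto(r,-h)$. Comparing joint spectral projections in (5) gives (3). The assumptions on the labels hold because $0$ is interior, so Lemma 5 applies. Here $S_4^+$ does not occur, because $p$ preserves the pairing of $e_k$ with $-e_k$.

**Case 5: $\dim W=4$.** Every quadratic form vanishing at the four points chosen above vanishes on $X$. Two of the plane pairs through these points intersect in exactly the four lines that the points span. So $X$ lies on four lines $\mathbb Rf_1,\dots,\mathbb Rf_4$. Scale the $f_i$ so that $\sum_if_i=0$. Up to a scalar this is their only linear relation.

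Lying on a common line is an invariant relation, since it can be read from the Gram matrix. Let $p$ be the resulting magic unitary on the four lines. By (5),
$$f_iv=\sum_jw_{ij}f_j$$
with self-adjoint $w_{ij}\in p_{ij}A(G)p_{ij}$. Summing over $i$ shows that $z=\sum_iw_{ij}$ does not depend on $j$. Multiplying by $p_{ij}$ on either side gives $w_{ij}=p_{ij}z=zp_{ij}$. So $p$ and $z$ generate $A(G)$, and $z$ is central.

Since $v$ is unitary, $|f_i|^2=z^2\sum_jp_{ij}|f_j|^2$. Summing over $i$ gives $z^2=1$. Label the point $\tau f_i$ by $(i,\tau)$. Then (3) holds and Lemma 5 applies.

This proves Theorem 7. ∎

### 4.3 Proof of Theorem A

Let $G$ be uncoloured and without ears. If it has no disjoint pair, $Q$ is classical by Theorem 7. Otherwise $Q$ is not classical [20].

Cases 1 and 2 give $H_3^+$ for the octahedron and $D_m*\mathbb Z_2$ for the other bipyramids. For every other graph, $Q\cong\mathbb F$ or $\mathbb F\times\mathbb Z_2$ with $\mathbb F\in\mathcal F$.

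If $\mathbb F=S_4^+$, we are in Case 5 and $X$ is stable under all permutations of the $f_i$. Up to scaling, $X=\{f_i\}$ or $X=\{f_i\}\cup\{-bf_i\}$ with $0<b\le1$. In the latter case $b>\frac13$, since all points are vertices. These polytopes are the tetrahedron, the triakis tetrahedron ($b<1$) and the cube ($b=1$). Their automorphism groups are $S_4$, $S_4$ and $S_4\times\mathbb Z_2$, which determines $Q$.

The four remaining quantum groups have the pairwise nonisomorphic classical groups listed in the table. They are realised, in order, by the join of $K_2$ and $P_4$, by $(K_4-e)\,\square\,K_2$, by the wheel with four spokes, and by $C_4\,\square\,P_3$. Here $P_k$ is the path on $k$ vertices. ∎

## 5. All planar graphs

Let $G$ be an eared graph. If its core has at most two vertices, then $|V|\le3$ and $Q$ is classical. In view of Theorem 7, assume that the core has at least three vertices and is neither a cycle nor 3-connected.

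### 5.1 Pieces

We use Tutte's decomposition [22]. A 2-connected simple graph has a canonical tree decomposition with adhesion sets of size two, whose torsos are cycles, 3-connected graphs or bonds. Every torso is a minor of the graph, and no leaf is a bond.

Choose a set $K_0$ of core vertices as follows.

- If the core is disconnected, take a component.
- If it is connected and has a cut vertex, take an end block minus its cut vertex.
- If it is 2-connected, take a leaf of the Tutte decomposition minus its adhesion set.

Let $K$ consist of $K_0$ and all ears with a neighbour in $K_0$. Then $K$ is connected and has a set $S$ of at most two outside neighbours, its *poles*. The set $K_0\cup S$ is a proper subset of the core.

The $\Gamma$-translates of $K$ are called *pieces*. Distinct pieces are disjoint and nonadjacent. So they are the components of $G[U]$, where $U$ is their union.

By Lemma 1, $U$ is invariant. Taking supports of products of invariant matrices, we see that the following relations are invariant:

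- $E$: the vertices $x$ and $y$ lie in the same piece;
- $R$: the vertex $a$ is a pole of the piece containing $x$.

**Preparation when $S=\{s,t\}$.** We arrange that every $\gamma S$, for $\gamma\in\Gamma$, is an edge carrying an ear. To do so, add the missing edges and ears in new colours. The core remains planar, since gluing planar torsos along edges preserves planarity.

This does not change $Q$. The off-diagonal support of $R^TR$ consists of the pairs $\gamma S$, so adding the edges is harmless. The equivalence relation $(RR^T)_{xy}=2$ on $U$ says that the pieces of $x$ and $y$ have the same poles. Lemma 2(a) turns it into a magic unitary $p$ on the sets $\gamma S$.

By invariance of $R$, this $p$ satisfies the hypothesis of Lemma 3. Hence $u\oplus p$ is a magic unitary for the graph with the new ears. Conversely, any magic unitary for that graph restricts to one for $G$, and by Lemma 3 it is determined by the restriction.

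A disjoint pair of the enlarged graph restricts to one of the original graph. From now on $G$ is prepared in this way and saturated.

### 5.2 The recursion

There are three types.

- **Type I.** No automorphism stabilising $K$ exchanges two poles. This includes $|S|\le1$.
- **Type II.** Some automorphism stabilising $K$ exchanges the poles $s,t$, and $c(x,s)=c(x,t)$ for all $x\in K$.
- **Type III.** Some automorphism stabilising $K$ exchanges $s,t$, and $c(x,s)\neq c(x,t)$ for some $x\in K$.

In type I, fix an order on $S$ and define the *site* of $\gamma K$ to be the ordered tuple $\gamma S$. In types II and III, the site is the unordered set $\gamma S$. Let $I$ be the set of sites, and let $n$ be the number of pieces at each site.

Put $G'=G-U$ and $P=G[K\cup S]$, with the inherited colours. In types I and II, give the poles of $P$ distinct new colours. Both $G'$ and $P$ are eared graphs with smaller cores than $G$.

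For each site $i$, choose $\gamma_i\in\Gamma$ carrying the site of $K$ to $i$, and write $x_i=\gamma_ix$ and $S_i=\gamma_iS$. In $A(G')$ put
$$q^+_{ij}=\prod_{a\in S}u_{a_ia_j},\qquad q^-_{ij}=\begin{cases}0&\text{in type I},\\ u_{s_it_j}u_{t_is_j}&\text{in types II and III},\end{cases}\qquad q=q^++q^-.$$
The factors in each product commute by Lemma 3. The translates of an ordered tuple of poles form a colour class of $G'$ when $S\neq\emptyset$. Hence $q$ is an action of $\mathrm{Qut}(G')$ on $I$. In types II and III, $q^\pm$ is an action on $I\times\{\pm\}$.

**Theorem 8.** *In types I and II,*
$$\mathrm{Qut}(G)\cong\big(\mathrm{Qut}(P)\wr S_n^+\big)\wr_I\mathrm{Qut}(G').$$
*In type III,*
$$\mathrm{Qut}(G)\cong\big(\mathrm{Qut}(P)\wr^\pm(S_n^+\times\mathbb Z_2)\big)\wr^\pm_I\mathrm{Qut}(G').$$

*Proof.* Let $B$ be the union of the pieces at the site of $K$, and put $B_i=\gamma_iB$. The matrix $u$ is the direct sum of $u|_U$ and a magic unitary for $G'$.

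*Step 1: the blocks of $u|_U$ are given by $q$.* Let $x\in B_i$ and $y\in B_j$. We claim that $u_{xy}\le q_{ij}$.

In types II and III, invariance of $R$ gives
$$u_{xy}\le u_{s_is_j}+u_{s_it_j},\qquad u_{xy}\le u_{t_is_j}+u_{t_it_j}.$$
The product of the two right sides is $q_{ij}$.

In type I, let $a\in S$, and let $M_\kappa$ be the indicator matrix of the colour of some arc from $K$ to $a$. The stabiliser of $K$ fixes $a$, so all arcs of this colour leaving $\gamma K$ end at $\gamma a$. The support of $EM_\kappa$ is therefore $\bigcup_iB_i\times\{a_i\}$. Its invariance gives $u_{xy}\le u_{a_ia_j}$, which proves the claim.

Both $u|_U$ and $q$ have row and column sums $1$. So the claim forces $\sum_{y\in B_j}u_{xy}=q_{ij}=\sum_{x\in B_i}u_{xy}$. Thus the partition into the $B_i$ is invariant, with block matrix $q$.

By Lemma 2(b), $u_{x_iy_j}=q_{ij}w^i_{xy}$, and $A(G)$ has the following presentation. The generators are a magic unitary for $G'$ and magic unitaries $w^i$ for $G[B]$, with $w^i$ commuting with row $i$ of $q$. The only further relations are
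$$w^i_{xy}\,q_{ij}u_{ab}=0\quad\text{if }c(x_i,a)\ne c(y_j,b),\qquad x,y\in B,\ \ a,b\in V(G').\tag{6}$$

*Step 2: the relations (6).* If $a\notin S_i$ and $b\notin S_j$, both colours are $0$. If exactly one of $a\in S_i$ and $b\in S_j$ holds, then $q_{ij}u_{ab}=0$. For $a,b\in S$ we have
$$q_{ij}u_{a_ib_j}=\begin{cases}q^+_{ij}&\text{if }a=b,\\ q^-_{ij}&\text{if }a\neq b.\end{cases}\tag{7}$$

In types I and II, the colour $c(x,a)$ for $x\in B$ and $a\in S$ depends only on $a$ and the colour of $x$. Indeed, an automorphism carrying one vertex of $B$ to another preserves the site. In type I it fixes the poles. In type II the colour $c(x,a)$ does not depend on the pole $a$. Since $w^i_{xy}=0$ for $x,y$ of different colours, (6) holds automatically. Thus
$$Q\cong\mathrm{Qut}(G[B])\wr_I\mathrm{Qut}(G').$$

In type III, extend $w^i$ to $B\cup S$ by the $2\times2$ magic unitary with $w^i_{ss}=\sum_jq^+_{ij}$. By (7), $q_{ij}u_{a_ib_j}=q_{ij}w^i_{ab}$. So (6) becomes $q_{ij}w^i_{xy}w^i_{ab}=0$ whenever $c(x,a)\neq c(y,b)$. This holds for all $j$ exactly when $w^i$ is a magic unitary for $G[B\cup S]$. Thus
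$$Q\cong\mathrm{Qut}(G[B\cup S])\wr^\pm_I\mathrm{Qut}(G').$$

*Step 3: a single site.* In types I and II, $G[B]$ consists of $n$ copies of the connected graph $G[K]$. Step 2 shows that the colours towards the poles impose no further relations, so $\mathrm{Qut}(G[K])=\mathrm{Qut}(P)$. Lemma 2 gives $\mathrm{Qut}(G[B])=\mathrm{Qut}(P)\wr S_n^+$.

In type III, each piece in $B$ is the image of $K$ under an automorphism fixing $s$ and $t$. So $G[B\cup S]$ consists of $n$ copies of $P$ glued along $S$. Let $u$ now denote its fundamental matrix, and put $e=u_{ss}$. Apply Lemma 2 to the components of $G[B]$, writing $u_{x_ky_l}=p_{kl}w^k_{xy}$ for $x,y\in K$ and $1\le k,l\le n$.

Choose $x\in K$ with $c(x,s)\ne c(x,t)$. For every $y\in K$, the colour $c(y,s)$ differs from at least one of these two colours. Hence $u_{x_ky_l}$ annihilates $u_{ss}=e$ or $u_{ts}=1-e$. So $e$ commutes with row $x_k$, and therefore with every $p_{kl}$. Thus $p$ and $e$ satisfy the relations of $S_n^+\times\mathbb Z_2$.

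The relations between $B$ and $S$ are $p_{kl}w^k_{xy}u_{ab}=0$ whenever $c(x,a)\ne c(y,b)$. Summing over $l$, they say exactly that $w^k\oplus u|_S$ is a magic unitary for $P$. This is the presentation of $\mathrm{Qut}(P)\wr^\pm(S_n^+\times\mathbb Z_2)$.

Each of these identifications sends the generating magic unitary to a corepresentation of the wreath product. So they respect the comultiplications. ∎

Theorem B follows by induction on the size of the core. The formulas also give the action on the vertices, which is what the next step of the recursion needs.

For example, join two vertices by $n\ge3$ internally disjoint paths of equal length. Length two is type II and gives $S_n^+*\mathbb Z_2$. Length at least three is type III and gives $S_n^+\times\mathbb Z_2$.

## 6. Proof of Theorem C

A disjoint pair implies quantum symmetry by Schmidt's theorem [20], whose proof applies unchanged to coloured graphs. We prove the converse for eared graphs, by induction on the size of the core. Theorem 7 and the graphs with $|V|\le3$ are the base cases.

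So let $G$ be as in Theorem 8, and suppose that it has no disjoint pair.

*The graph $G'$ has no disjoint pair.* Let $g\in\mathrm{Aut}(G')$. Since the colours are $\Gamma$-orbits, for each site $i$ some element of $\Gamma$ agrees with $g$ on $S_i$. Use it to extend $g$ over $B_i$, choosing the identity when $g$ fixes $S_i$ pointwise. This gives an automorphism of $G$.

If $g,h$ are a disjoint pair of $G'$, then one of them fixes $S_i$ pointwise. Otherwise each would move one pole and fix the other, and both would move the ear on $S_i$. So the extensions of $g$ and $h$ would be a disjoint pair of $G$.

*The graph $P$ has no disjoint pair.* Let $\Lambda$ be the group of automorphisms of $P$ fixing the poles. These extend to $G$ by the identity. An automorphism of $P$ exchanging the poles also extends: outside $K$, use an element of $\Gamma$ that stabilises $K$ and exchanges the poles. At most one member of a disjoint pair exchanges the poles, so a disjoint pair of $P$ would extend to one of $G$.

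By induction, $\mathrm{Qut}(G')$ and $\mathrm{Qut}(P)$ are classical.

Each piece supports a copy of $\Lambda$. Two pieces at the same site can be exchanged by an automorphism supported on their union. As $G$ has no disjoint pair, the following conditions hold.

- **(α)** Either $n=1$, or $n\le3$ and $\Lambda=1$.
- **(β)** Either $n=1$ and $\Lambda=1$, or else $|I|=1$ and no nontrivial automorphism of $G$ fixes $B$ pointwise.

We show that these conditions, together with classicality of $\mathrm{Qut}(P)$ and $\mathrm{Qut}(G')$, force $Q$ to be classical.

Let $\mathbb B$ be the inner wreath product in Theorem 8. If $\Lambda=1$, then $A(P)$ is $\mathbb C$ in types I and II, and is generated by $w_{ss}$ in type III. By (α), $\mathbb B$ is therefore $\mathrm{Qut}(P)$, or $S_n$ or $S_n\times\mathbb Z_2$ with $n\le3$. In every case it is classical.

If $n=1$ and $\Lambda=1$, the outer wreath product adds no generators, and $Q=\mathrm{Qut}(G')$.

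Otherwise $|I|=1$ by (β). In types I and II, every automorphism of $G'$ extends by the identity on $B$. So $\mathrm{Qut}(G')$ is trivial. In type III, every automorphism of $G'$ fixing the poles extends in this way. So $\mathrm{Aut}(G')$ acts faithfully on $S$, and $A(G')$ is generated by $u_{ss}$, which the signed product identifies with $w_{ss}$. In either case $A(G)$ is generated by a copy of the commutative algebra $C(\mathbb B)$. This completes the induction.

*Complexity.* We have shown that $G$ has no quantum symmetry exactly when $P$ and $G'$ have none and (α) and (β) hold. The orbits, the type, and these two conditions are determined by polynomially many isomorphism tests for coloured planar graphs. Such tests take polynomial time [12], as do the decompositions in §5.1.

In a base case with a cycle or 3-connected core, $|\Gamma|\le4|E(G)|$. So $\Gamma$ can be listed and searched for a disjoint pair.

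Finally, if the core of $G$ has $m$ vertices, the cores of $P$ and $G'$ have sizes $m_1,m_2<m$ with $m_1+m_2\le m+2$. The recursion therefore has $O(m)$ steps. ∎
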